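\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Asymptotically abelian dynamics on\\ AF-algebras and irrational rotation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ruelle and Doplicher, Kadison, Kastler and Robinson (1960s) studied asymptotically abelian automorphisms as an abstract form of the translations of a local quantum system. We consider the problem of deciding which simple C*-algebras admit such an automorphism, and solve it for two classes. A simple unital AF-algebra $A$ with $K_0(A)\cong\Q^d$ admits one if and only if the image of $K_0(A)$ under the extremal traces is closed under multiplication. In that case every countably infinite group acts on $A$ in an asymptotically abelian way. In particular, every real number field is the ordered $K_0$-group of a translation invariant lattice system, in any dimension.

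The irrational rotation algebra $A_\theta$ admits an asymptotically abelian automorphism if and only if $\theta$ is a quadratic algebraic integer. Thus the angles reached by the quantized cat maps of Narnhofer (1992) are the only ones reached by any automorphism at all.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the existence of asymptotically abelian dynamics on a given C*-algebra. An automorphism $\alpha$ of a unital C*-algebra $A$ is called asymptotically abelian if
$$
 \lim_{n\to\infty}\|a\,\alpha^n(b)-\alpha^n(b)\,a\|=0\qquad\text{for all }a,b\in A.
$$
The condition goes back to the work of Ruelle \cite{Ru} and of Doplicher, Kadison, Kastler and Robinson \cite{DKKR}, where it expresses that distant observables commute. The model case is the shift on the spin chain $\bigotimes_{\Z}M_k(\C)$. A great deal is known about the consequences of the condition, above all for invariant states. We address the opposite problem: \emph{which simple unital C*-algebras admit an asymptotically abelian automorphism?} For algebras that are classified by $K$-theory and traces, such as AF-algebras \cite{El1}, one should be able to read off the answer from these invariants.

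Several families of examples are known. Putnam \cite{Pu} showed that a Smale space gives rise to an asymptotically abelian automorphism of its homoclinic algebra, which is an AF-algebra in the case of a shift of finite type. Unitary fusion categories give translation invariant nets of finite-dimensional algebras on $\Z$, see e.g.\ \cite{J}. Benatti, Narnhofer and Sewell \cite{BNS} studied the automorphisms of the irrational rotation algebra $A_\theta$ that come from hyperbolic matrices in $\mathrm{SL}_2(\Z)$. Narnhofer \cite{Na} found that these quantized cat maps are asymptotically abelian for certain quadratic values of $\theta$ (see also Neshveyev \cite{Ne}). These results concern particular automorphisms. As far as we know, it has not been determined for which $\theta$ the algebra $A_\theta$ has some asymptotically abelian automorphism, or whether an AF-algebra as simple to describe as the one with $K_0=\Q(\sqrt[3]{2})\subset\R$ has one.

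We answer both questions. Let $A$ be a simple unital AF-algebra with $K_0(A)\cong\Q^d$ as a group, let $\tau_1,\ldots,\tau_r$ be its extremal tracial states, and let $\rho\colon K_0(A)\to\R^r$ be the map that they induce. Our main result (Theorem \ref{thm:AF}) is that
$$
 A\text{ has an asymptotically abelian automorphism}\iff \rho(K_0(A))\text{ is a subring of }\R^r.
$$
When this holds, $A$ is the quasi-local algebra of a translation invariant net on every countably infinite group. For the rotation algebras we prove (Theorem \ref{thm:rotation}) that
$$
 A_\theta\text{ has an asymptotically abelian automorphism}\iff \theta^2\in\Z+\Z\theta.
$$
The obstruction behind both statements applies to many other algebras. For instance, it shows that only countably many simple noncommutative tori have an asymptotically abelian automorphism (Example \ref{ex:tori}).

The idea that asymptotic abelianness yields a product in $K$-theory is due to Putnam \cite{Pu}, who used it to make the $K$-theory of the mapping cylinder into a ring. It was developed for shifts of finite type by Killough and Putnam \cite{KP}. Our obstruction is obtained by comparing a product of this kind with the traces. The greater part of the work lies in the converse for AF-algebras. There we form an infinite tensor product of copies of a Cuntz-type algebra, pass to the fixed points of a product type action of the circle, in the spirit of Handelman and Rossmann \cite{HR}, and adjoin the finite permutations of the factors. The classification theorem for nuclear C*-algebras then identifies the result, after tensoring with a UHF-algebra, with $A$.

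The paper is organized as follows. Section \ref{sec:prelim} fixes terminology and states the theorems that we quote. In section \ref{sec:products} we construct products in $K$-theory and derive the obstruction. Section \ref{sec:AF} contains the theorem on AF-algebras and section \ref{sec:rotation} the one on rotation algebras. In section \ref{sec:conclusion} we indicate which parts of the general problem are left open.

As for notation, $\N=\{1,2,\ldots\}$, $\Sym_n$ is the symmetric group on $\{1,\ldots,n\}$, and $\cQ$ is the UHF-algebra with $K_0(\cQ)=\Q$. We write $\Z^n_0$, $\R^n_0$ and $\C^n_0$ for the groups of vectors whose coordinates add up to zero.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotically abelian actions and nets}

An action $\alpha$ of a countably infinite group $G$ on a unital C*-algebra $A$ is \emph{asymptotically abelian} if $\|[a,\alpha_g(b)]\|\to0$ for all $a,b\in A$ as $g$ leaves the finite subsets of $G$. For $G=\Z$ this is the notion from the introduction, because $\|[a,\alpha^{-n}(b)]\|=\|[\alpha^n(a),b]\|$.

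By a \emph{symmetric net} in $A$ we mean a family of unital C*-subalgebras $A_Y$, indexed by the finite subsets $Y\subset\N$, together with an action $\alpha$ on $A$ of the group of all permutations of $\N$, such that
\begin{itemize}
\item $A_Y\subset A_{Y'}$ if $Y\subset Y'$, and $\bigcup_YA_Y$ is dense in $A$;
\item $A_Y$ and $A_{Y'}$ commute if $Y\cap Y'=\emptyset$;
\item $\alpha_g(A_Y)=A_{gY}$ for all $g$ and $Y$.
\end{itemize}

\begin{remark}\label{rem:net}
Suppose that $A$ has a symmetric net and that $G$ is a countably infinite group. Identify $\N$ with $G$ and let $G$ act by left translations. If $Y$ and $Y'$ are finite then $Y\cap gY'=\emptyset$ for all but finitely many $g$. Hence the resulting action of $G$ on $A$ is asymptotically abelian.
\end{remark}

\subsection{AF-algebras and traces}\label{subsec:AF}

We denote by $T(A)$ the simplex of tracial states on a unital C*-algebra $A$, and use the same letter for a trace and for the homomorphism $K_0(A)\to\R$ that it induces. If $T(A)$ has exactly $r$ extreme points $\tau_1,\ldots,\tau_r$, where $1\le r<\infty$, we put
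$$
 \rho=(\tau_1,\ldots,\tau_r)\colon K_0(A)\longrightarrow\R^r.
$$
Here $\R^r$ is a ring under the coordinatewise operations. The \emph{rank} of $K_0(A)$ is the dimension of $K_0(A)\otimes\Q$.

If $A$ is a unital AF-algebra then $T(A)$ is naturally identified with the state space of $K_0(A)$. When the rank is finite, $T(A)$ is therefore a finite-dimensional simplex, so that $\rho$ is defined. If $A$ is moreover simple then a non-zero $x\in K_0(A)$ is positive precisely when $\tau_i(x)>0$ for all $i$ (see \cite{EHS}).

A $*$-algebra $\cD$ will be called \emph{locally semisimple} if it is the union of an increasing sequence of finite-dimensional C*-algebras. Its completion $D$ is an AF-algebra, and $[p]\mapsto\sum_ip_{ii}$ defines a natural isomorphism
\begin{equation}\label{eq:HH}
 K_0(D)\otimes\C\cong\cD/[\cD,\cD].
\end{equation}
Indeed, this is clear in finite dimensions, and both sides commute with inductive limits.

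We need two classification results. The first is contained in \cite{El1}. In its statement, $\odot$ is the algebraic tensor product and $M_\infty=\bigcup_kM_k(\C)$.

\begin{theorem}[Elliott]\label{thm:Elliott}
Let $\mathcal A$ be a unital locally semisimple $*$-algebra with completion $A$. Every order automorphism of $K_0(A)$ is induced by a $*$-automorphism of $\mathcal A\odot M_\infty$.
\end{theorem}

The second is a special case of the classification theorem of \cite{GLN,EGLN,TWW}, as formulated in Corollary D of \cite{CETWW}.

\begin{theorem}[Classification]\label{thm:class}
Let $A$ and $C$ be simple, separable, unital, nuclear C*-algebras that satisfy the universal coefficient theorem (UCT) and absorb $\cQ$ tensorially. If some unital $*$-homomorphism $A\to C$ induces isomorphisms on $K_0$ and $K_1$ and a bijection $T(C)\to T(A)$, then $A\cong C$.
\end{theorem}

\subsection{Crossed products}

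Let $\Gamma$ be a countable amenable group acting on a separable C*-algebra $D$. The canonical unitary multipliers of $D\rtimes\Gamma$ are denoted by $u_g$. We will use Theorem 3.1 of \cite{Ki}.

\begin{theorem}[Kishimoto]\label{thm:Kishimoto}
If $D$ is simple and no $g\ne1$ in $\Gamma$ acts as conjugation by a unitary multiplier of $D$, then $D\rtimes\Gamma$ is simple.
\end{theorem}

Suppose next that $\Gamma$ acts on a finite-dimensional simplicial complex $\Delta$ in such a way that the stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ is finite and fixes $\sigma$ pointwise, and that the fixed point set of every finite subgroup is contractible. We orient the simplices in a $\Gamma$-invariant manner. Higson and Kasparov \cite{HK} proved the Baum--Connes conjecture with coefficients for $\Gamma$, in its strong form. Part (i) below is the consequence obtained by filtering $\Delta$ by its skeleta (see \cite{DL,Kr}), and part (ii) is the consequence drawn in section 9 of \cite{MN}. A group written as a subscript indicates coinvariants.

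\begin{theorem}[Higson--Kasparov, Davis--L\"uck, Meyer--Nest]\label{thm:BC}
\leavevmode
\begin{itemize}
\item[(i)] There is a homological spectral sequence converging to $K_{p+q}(D\rtimes\Gamma)$ with
$$
 \mathsf E^1_{p,q}=\Big(\bigoplus_{\dim\sigma=p}K_q(D\rtimes\Gamma_\sigma)\Big)_\Gamma .
$$
Its first differential is the simplicial boundary, combined with the maps induced by inclusions of stabilizers. The edge map $\mathsf E^1_{0,q}\to K_q(D\rtimes\Gamma)$ is induced by the inclusions $\Gamma_\sigma\subset\Gamma$.
\item[(ii)] If $D\rtimes H$ satisfies the UCT for every finite subgroup $H\subset\Gamma$, then so does $D\rtimes\Gamma$.
\end{itemize}
\end{theorem}

\section{Products in $K$-theory from asymptotic abelianness}\label{sec:products}

In this section $A$ is an arbitrary unital C*-algebra and $\alpha$ is an asymptotically abelian automorphism of $A$.

\subsection{Definition of the products}

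The following is a discrete version of the construction in \cite{Pu}. Put $A_\infty=\ell^\infty(\N,A)/c_0(\N,A)$. The $*$-homomorphisms $a\mapsto(a)_n$ and $b\mapsto(\alpha^n(b))_n$ from $A$ to $A_\infty$ have commuting ranges, so they define a $*$-homomorphism
$$
 \Phi\colon A\otimes_{\max}A\longrightarrow A_\infty,\qquad \Phi(a\otimes b)=(a\,\alpha^n(b))_n.
$$
A projection in $M_k(A_\infty)$ lifts to a sequence of projections in $M_k(A)$, and lifts of equivalent projections are equivalent for all large $n$. This gives a homomorphism from $K_0(A_\infty)$ to $\prod_nK_0(A)/\bigoplus_nK_0(A)$. Composing it with $K_0(\Phi)$ and with the external product $([p],[q])\mapsto[p\otimes q]$, we obtain a bi-additive map
$$
 \mu\colon K_0(A)\times K_0(A)\longrightarrow\prod_nK_0(A)\Big/\bigoplus_nK_0(A).
$$
We write $(\mu_n(x,y))_n$ for any sequence that represents $\mu(x,y)$.

\begin{lemma}\label{lem:mu}
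Let $x,y\in K_0(A)$.
\begin{itemize}
\item[(i)] We have $\mu_{n+1}(x,y)=\mu_n(x,\alpha_*y)$ for all large $n$.
\item[(ii)] If $\tau$ is an extreme point of $T(A)$ and $\tau\circ\alpha=\tau$, then $\tau(\mu_n(x,y))\to\tau(x)\tau(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $s$ is the automorphism $(a_n)_n\mapsto(a_{n+1})_n$ of $A_\infty$, then $s\circ\Phi=\Phi\circ(\id\otimes\alpha)$. This gives (i).

For (ii) we may take $x=[p]$ and $y=[q]$, where $p$ and $q$ are projections over $A$. Put $a=\sum_ip_{ii}$ and $b=\sum_jq_{jj}$. For large $n$, the class $\mu_n(x,y)$ is that of a projection whose distance from the matrix $(p_{ii'}\alpha^n(q_{jj'}))$ tends to zero. Thus $\tau(\mu_n(x,y))-\tau(a\,\alpha^n(b))\to0$. Let $\pi_\tau$ be the GNS representation. Every weak cluster point of the bounded sequence $\pi_\tau(\alpha^n(b))$ lies in the center of $\pi_\tau(A)''$. It is a scalar because $\tau$ is extremal, and this scalar is $\tau(b)$ because $\tau$ is invariant. Hence $\tau(a\,\alpha^n(b))\to\tau(a)\tau(b)=\tau(x)\tau(y)$.
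\end{proof}

\subsection{Induced ring structure on the range of the traces}

By itself, Lemma \ref{lem:mu}(ii) only says that $\tau(x)\tau(y)$ lies in the closure of $\tau(K_0(A))$, which is typically no restriction. Part (i) allows us to turn the limit into an equality.

\begin{theorem}\label{thm:obstruction}
Let $A$ be a unital C*-algebra with exactly $r$ extremal tracial states, where $1\le r<\infty$, and suppose that $A$ has an asymptotically abelian automorphism.
\begin{itemize}
\item[(i)] If $\rho$ is injective, then $\rho(K_0(A))$ is a subring of $\R^r$.
\item[(ii)] If $K_0(A)$ has finite rank, then the $\Q$-linear span of $\rho(K_0(A))$ is a subring of $\R^r$.
\end{itemize}
\end{theorem}

\begin{proof}
The given automorphism permutes the extremal traces, and its positive powers are asymptotically abelian. So we may choose $\alpha$ to fix each $\tau_i$, and then $\rho\circ\alpha_*=\rho$. Since $\rho([1])$ is the unit of $\R^r$, only closure under multiplication has to be shown.

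In case (i) we get $\alpha_*=\id$. By Lemma \ref{lem:mu}(i) the sequence $\mu_n(x,y)$ is eventually equal to some $z$, and by Lemma \ref{lem:mu}(ii) we have $\rho(z)=\rho(x)\rho(y)$.

In case (ii), put $V=K_0(A)\otimes\Q$ and extend $\rho$ and $\alpha_*$ linearly to $V$. The map $\mu$ induces a $\Q$-bilinear map $V\times V\to\prod_nV/\bigoplus_nV$. By choosing representatives on pairs of basis vectors, we may represent it by a sequence of bilinear maps $\mu_n\colon V\times V\to V$, for which Lemma \ref{lem:mu} remains valid. As $V$ is finite-dimensional, there is a single $N$ such that the identity in Lemma \ref{lem:mu}(i) holds for all $n\geq N$ and all $x,y\in V$. Consequently,
\begin{equation}\label{eq:limit}
 \lim_{m\to\infty}\rho\big(\mu_N(x,\alpha_*^my)\big)=\lim_{m\to\infty}\rho\big(\mu_{N+m}(x,y)\big)=\rho(x)\rho(y).
\end{equation}
Write $V=V_1\oplus V_2$, where the summands are $\alpha_*$-invariant and $\alpha_*-1$ is nilpotent on $V_1$ and invertible on $V_2$. Then $\rho$ vanishes on $V_2=(\alpha_*-1)V_2$, so $\rho(V)=\rho(V_1)$. For $y\in V_1$, the expression $\rho(\mu_N(x,\alpha_*^my))$ is a polynomial in $m$. By (\ref{eq:limit}) it has a finite limit, hence is constant. Taking $m=0$ gives $\rho(x)\rho(y)=\rho(\mu_N(x,y))\in\rho(V)$ for all $x\in V$ and $y\in V_1$.
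\end{proof}

\begin{corollary}\label{cor:algebraic}
In the situation of Theorem \ref{thm:obstruction}(ii), the value of an extremal tracial state on a projection is an algebraic number, of degree at most the rank of $K_0(A)$.
\end{corollary}

\begin{proof}
The $\Q$-linear span of $\tau_i(K_0(A))$ is a unital subring of $\R$ whose dimension over $\Q$ is at most that rank.
\end{proof}

\begin{example}\label{ex:tori}
Let $A_\Theta$ be a simple noncommutative $k$-torus, where $\Theta=(\theta_{ij})$ is a real skew-symmetric matrix. It has a unique tracial state $\tau$, its $K_0$-group has rank $2^{k-1}$, and $\theta_{ij}\in\tau(K_0(A_\Theta))$ (see \cite{El2}). If $A_\Theta$ has an asymptotically abelian automorphism, then every $\theta_{ij}$ is therefore algebraic of degree at most $2^{k-1}$.
\end{example}

\section{AF-algebras with rational $K$-theory}\label{sec:AF}

This section is devoted to our main result.

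\begin{theorem}\label{thm:AF}
Let $A$ be a simple unital AF-algebra such that $K_0(A)\cong\Q^d$ as a group, for some $d\in\N$. Then the following conditions are equivalent.
\begin{itemize}
\item[(i)] $A$ has an asymptotically abelian automorphism.
\item[(ii)] $\rho(K_0(A))$ is a subring of $\R^r$.
\item[(iii)] There is a symmetric net in $A$.
\item[(iv)] Every countably infinite group has an asymptotically abelian action on $A$.
\end{itemize}
\end{theorem}

Here (i) implies (ii) by Theorem \ref{thm:obstruction}(ii), (iii) implies (iv) by Remark \ref{rem:net}, and (iv) trivially implies (i). From now until the end of section \ref{subsec:conclusion} we assume (ii), and our task is to prove (iii).

We first explain the plan. By (ii), $K_0(A)$ can be given the structure of a commutative ring $E$. The obvious net $\bigotimes_\N A$ is much too large, since the $K_0$-group of $n$ sites is $E^{\otimes n}$. To shrink it, we choose a generator $t$ of $E$ and adjoin operators that multiply by $t$ at one site and divide by $t$ at another. This identifies $E^{\otimes n}$ with $E$, but it creates new classes, which form an exterior algebra. We remove those by adjoining the permutations of the sites. The permutations would in general contribute further classes of their own, and we choose $t$ so that these vanish in the limit.

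\subsection{Choice of a generator}

The ring $\rho(K_0(A))$ is a finite-dimensional commutative $\Q$-algebra without nilpotent elements, and so is
$$
 E=\rho(K_0(A))\times\Q^{k},\qquad k=\dim_\Q\ker\rho .
$$
Choose a linear map $K_0(A)\to\Q^k$ that is bijective on $\ker\rho$ and sends $[1]$ to $(1,\ldots,1)$. Together with $\rho$, it identifies $K_0(A)$ with $E$, and $[1]$ with the unit of $E$. Being a product of number fields, $E$ has exactly $d$ unital homomorphisms $\chi_1,\ldots,\chi_d$ to $\C$. We number them so that $\chi_i=\tau_i$ for $i\le r$.

\begin{lemma}\label{lem:t}
There is an element $t\in E$ such that the numbers $\lambda_i=\chi_i(t)$ have the following properties.
\begin{itemize}
\item[(i)] $\lambda_1,\ldots,\lambda_d$ are distinct and non-zero, and $\lambda_1,\ldots,\lambda_r$ are positive.
\item[(ii)] $\lambda_i^k\ne\lambda_j^l$ for all $i,j$ and all integers $k\neq l$.
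\end{itemize}
\end{lemma}

\begin{proof}
By avoiding finitely many proper subspaces, we find $x\in E$ such that the $\chi_i(x)$ are distinct. After multiplying $x$ by a positive integer and then adding a large integer, we may assume that the $\chi_i(x)$ are also non-zero algebraic integers, positive for $i\le r$. Let $\ell$ be a prime that does not divide the integer $\prod_i\chi_i(x)$, and put $t=\ell x$. Then (i) holds. If $\nu$ is an extension of the $\ell$-adic valuation to the field of algebraic numbers, then $\nu(\lambda_i)=1$ for all $i$. This gives (ii).
\end{proof}

Fix such a $t$. By (i) and the description of the positive cone in section \ref{subsec:AF}, multiplication by $t$ is an order automorphism of $K_0(A)$.

\subsection{Definition of the net}

Let $\mathcal A\subset A$ be a dense unital locally semisimple $*$-subalgebra. By Theorem \ref{thm:Elliott}, there is a $*$-automorphism $\beta_0$ of $\mathcal A\odot M_\infty$ that induces multiplication by $t$. Let $\mathcal U$ be the algebraic tensor product of copies of $M_2(\C)$ indexed by $\Z$, let $U$ be its completion, and let $\beta_1$ be the shift on $\mathcal U$. Put
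$$
 \cS=\mathcal A\odot M_\infty\odot\mathcal U,\qquad \beta=\beta_0\otimes\beta_1,\qquad e=1\otimes e_{11}\otimes1.
$$
The completion $S$ of $\cS$ is a simple AF-algebra with $K_0(S)=E\otimes\Z[1/2]=E$. Here $[e]=1$, and $\beta$ induces multiplication by $t$. The factor $\mathcal U$ will only matter in section \ref{subsec:traces}.

Consider the unital nuclear C*-algebra
$$
 B=e(S\rtimes_\beta\Z)e,
$$
equipped with the dual action of the circle $\T$. Its fixed point algebra is $eSe=A\otimes U$. We let $\T$ act diagonally on tensor powers of $B$, and note that this action commutes with permutations of the factors. Let $\Sym_\infty$ be the group of finitely supported permutations of $\N$. For finite $Y\subset\N$, let $\Sym_Y$ be the subgroup of permutations supported in $Y$, and put
$$
 C_Y=(B^{\otimes Y})^\T\rtimes\Sym_Y\ \subset\ C=(B^{\otimes\N})^\T\rtimes\Sym_\infty .
$$
Averaging over $\T$ shows that $\bigcup_YC_Y$ is dense in $C$. Algebras attached to disjoint sets commute. An arbitrary permutation of $\N$ acts on $C$ by permuting the tensor factors and conjugating $\Sym_\infty$. Thus the $C_Y$ form a symmetric net in $C$. We denote by
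$$
 \iota\colon A\longrightarrow C
$$
the unital embedding $a\mapsto a\otimes1\in A\otimes U$ into the first copy of $B$.

For $n\ge2$ we will work with the two subalgebras
$$
 C_n=(B^{\otimes n})^\T\rtimes\Sym_n\qquad\text{and}\qquad C_n'=(B^{\otimes n})^\T\rtimes\Sym_{n-1}
$$
of $C$. As $C_n'\subset C_n\subset C_{n+1}'$, each of the two sequences has dense union. To treat them together, let $W$ be $\Sym_n$ or $\Sym_{n-1}$ and put
$$
 \cD=\cS^{\odot n},\qquad D=S^{\otimes n},\qquad \tilde e=e^{\otimes n},\qquad \Gamma=\Z^n_0\rtimes W.
$$
The group $\Z^n\rtimes\Sym_n$, and hence $\Gamma$, acts on $\cD$ and $D$. A translation $v\in\Z^n$ acts by $\beta^{v_1}\otimes\cdots\otimes\beta^{v_n}$, and a permutation $\pi$ moves the $j$th factor to position $\pi(j)$. We have $B^{\otimes n}=\tilde e(D\rtimes\Z^n)\tilde e$, where $z\in\T$ multiplies $u_v$ by $z^{v_1+\cdots+v_n}$. Since $\tilde e$ is invariant under permutations, it follows that
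\begin{equation}\label{eq:corner}
 (B^{\otimes n})^\T\rtimes W=\tilde e(D\rtimes\Gamma)\tilde e.
\end{equation}
This corner is full, because $D$ is simple.

\subsection{Computation of the $K$-theory}

Our aim here is the following statement.

\begin{proposition}\label{prop:K}
\leavevmode
\begin{itemize}
\item[(i)] If $n$ is prime, then $K_1(C_n)\otimes\Q=0$.
\item[(ii)] For every $n\geq2$, the inclusion $\tilde eD\tilde e\subset C'_n$ induces a surjection
$$
 E^{\otimes n}=K_0(\tilde eD\tilde e)\longrightarrow K_0(C_n')\otimes\Q,
$$
whose kernel is that of the multiplication map $E^{\otimes n}\to E$.
\end{itemize}
\end{proposition}

\subsubsection{Reduction to group homology}

For $h\in\Gamma$ of finite order, put
$$
 M_h=\cD u_h/[\cD,\cD u_h].
$$
Conjugation by $u_g$ maps $M_h$ onto $M_{ghg^{-1}}$. In particular, $M_h$ is a module over the centralizer $Z(h)$ of $h$ in $\Gamma$. Set
$$
 \mathcal H_p=\bigoplus_{[h]}H_p(Z(h),M_h),
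$$
where the sum runs over the conjugacy classes of elements of finite order in $\Gamma$. The next lemma is an instance of the decomposition that underlies the equivariant Chern characters of Baum--Connes \cite{BC} and L\"uck \cite{Lu}. We include the proof.

\begin{lemma}\label{lem:chern}
Suppose that $\mathcal H_p=0$ for $p\ge2$. Then $K_i(D\rtimes\Gamma)\otimes\C\cong\mathcal H_i$ for $i=0,1$. Under this isomorphism and (\ref{eq:HH}), the map $K_0(D)\otimes\C\to K_0(D\rtimes\Gamma)\otimes\C$ becomes the quotient map $M_1\to H_0(\Gamma,M_1)\subset\mathcal H_0$.
\end{lemma}

\begin{proof}
Let $H\subset\Gamma$ be a finite subgroup. Every finite subset of $\cD$ lies in a finite-dimensional $H$-invariant $*$-subalgebra. Hence $\mathcal B=\bigoplus_{h\in H}\cD u_h$ is locally semisimple and $D\rtimes H$ is an AF-algebra. For $a\in\cD$, $g\in H$ and $x\in\mathcal B$ we have
$$
 [au_g,x]=[a,u_gx]+(u_gyu_g^*-y),\qquad\text{where }y=xau_g.
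$$
Given $g$, every $y\in\mathcal B$ has this form, since $\cD$ has local units. So $[\mathcal B,\mathcal B]$ is spanned by $[\cD,\mathcal B]$ and the elements $u_gyu_g^*-y$. By (\ref{eq:HH}),
\begin{equation}\label{eq:finite}
 K_0(D\rtimes H)\otimes\C\cong\Big(\bigoplus_{h\in H}M_h\Big)_H,\qquad K_1(D\rtimes H)=0,
\end{equation}
compatibly with inclusions and conjugations of finite subgroups.

The group $\Gamma$ is contained in the affine Weyl group $\Z^n_0\rtimes\Sym_n$, which acts on $\R^n_0$. Let $\Delta$ be the triangulation of $\R^n_0$ by alcoves. The stabilizer of each simplex is finite and fixes it pointwise, and the fixed point set of a finite subgroup is a non-empty affine subspace. Thus Theorem \ref{thm:BC}(i) applies. We tensor the spectral sequence with $\C$. By (\ref{eq:finite}), its odd rows vanish, and each even row is the chain complex
$$
 \Big(\bigoplus_\sigma\bigoplus_{h\in\Gamma_\sigma}M_h\Big)_\Gamma
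 =\Big(\bigoplus_{h}C_*(\Delta^h)\otimes M_h\Big)_\Gamma
 =\bigoplus_{[h]}\big(C_*(\Delta^h)\otimes M_h\big)_{Z(h)} .
$$
Here $h$ runs over the elements of finite order, and $C_*(\Delta^h)$ is the simplicial chain complex, with complex coefficients, of the fixed point set of $h$. As $\Delta^h$ is contractible and the stabilizers are finite, $C_*(\Delta^h)$ is a projective resolution of the trivial $\C[Z(h)]$-module. So $\mathsf E^2_{p,q}\otimes\C=\mathcal H_p$ for even $q$. By assumption only the columns $p=0,1$ can be non-zero. Hence all later differentials vanish, and each total degree contains only one term that can be non-zero. The last assertion follows from the description of the edge map.
\end{proof}

\subsubsection{On the modules $M_h$}

Put $E_\C=E\otimes_\Q\C$. Let $h\in\Gamma$ have finite order, let $\pi$ be its image in $W$, and let $k_1,\ldots,k_c$ be the lengths of the cycles of $\pi$ on $\{1,\ldots,n\}$, including those of length one. A translation $v$ commutes with $h$ if and only if it is constant on each cycle. In that case we write $v(a)$ for its value on the $a$th cycle.

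\begin{lemma}\label{lem:M}
There is an isomorphism $M_h\cong E_\C^{\otimes c}$ under which a translation $v\in Z(h)$ acts as multiplication by $t^{v(1)}\otimes\cdots\otimes t^{v(c)}$.
\end{lemma}

\begin{proof}
Write $h=w\pi$ with $w\in\Z^n_0$. Since $h$ has finite order, the entries of $w$ add up to zero on each cycle. Hence $w=w'-\pi(w')$ for some $w'\in\Z^n$, which means that $w'$ conjugates $\pi$ to $h$ in $\Z^n\rtimes\Sym_n$. Conjugation by $w'$ gives an isomorphism $M_\pi\to M_h$ that commutes with the translations in question. So we may assume that $h=\pi$. Then $M_\pi$ is the tensor product of the corresponding spaces for the individual cycles, and it is enough to consider the cycle $\pi=(1\,2\cdots k)$ acting on $\cS^{\odot k}$.

In this case $M_\pi$ is the quotient of $\cS^{\odot k}$ by the relations $bx=x\pi(b)$. Because $\cS$ has local units, these amount to the following: an element of $\cS$ may be moved from the left of the $j$th factor to the right of the $(j+1)$st factor, with indices taken modulo $k$. Local units also give $\cS\otimes_\cS\cS\cong\cS$. Therefore
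$$
 (a_1\otimes\cdots\otimes a_k)u_\pi\longmapsto a_ka_{k-1}\cdots a_1
$$
defines an isomorphism from $M_\pi$ to $\cS/[\cS,\cS]$, which is $E_\C$ by (\ref{eq:HH}). It intertwines $\beta^{\otimes k}$ with $\beta$, and $\beta$ acts on $E_\C$ as multiplication by $t$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:K}}

The translations in $Z(h)$ form a free abelian normal subgroup $L_h$ of finite index. As we work over $\C$,
$$
 H_p(Z(h),M_h)=H_p(L_h,M_h)_{Z(h)}.
$$
The algebra $E_\C$ has a basis of orthogonal idempotents $f_1,\ldots,f_d$ with $tf_i=\lambda_if_i$. By Lemma \ref{lem:M}, $M_h$ is the direct sum of the lines spanned by the tensors $f_{i_1}\otimes\cdots\otimes f_{i_c}$, and $L_h$ acts on such a line by the character
\begin{equation}\label{eq:character}
 v\longmapsto\lambda_{i_1}^{v(1)}\cdots\lambda_{i_c}^{v(c)}.
\end{equation}
Recall that the homology of an abelian group with coefficients in a non-trivial complex character is zero.

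Consider first $h\ne1$. Then $\pi\neq1$, because $\Z^n_0$ is torsion-free. Suppose that $k_a\ne k_b$ for some $a,b$. The translation that equals $k_b$ on the $a$th cycle, $-k_a$ on the $b$th cycle and $0$ elsewhere belongs to $L_h$. The character (\ref{eq:character}) sends it to $\lambda_{i_a}^{k_b}\lambda_{i_b}^{-k_a}$, which differs from $1$ by Lemma \ref{lem:t}(ii). So $h$ contributes nothing to $\mathcal H_*$. If $W=\Sym_{n-1}$, this covers every $h\ne1$, since $\pi$ fixes $n$. If $W=\Sym_n$ with $n$ prime, the only other possibility is that $\pi$ is an $n$-cycle. Then $L_h=0$, and $h$ contributes only to $\mathcal H_0$.

Now let $h=1$, so that $L_h=\Z^n_0$ and $M_1=E_\C^{\otimes n}$. Since the $\lambda_i$ are distinct, the character (\ref{eq:character}) is trivial exactly when $i_1=\cdots=i_n$. The vectors $f_i^{\otimes n}$ are fixed by all of $\Gamma$, whence
$$
 H_p(\Gamma,M_1)=\mathrm{span}\{f_1^{\otimes n},\ldots,f_d^{\otimes n}\}\otimes\big(\textstyle\bigwedge^p\C^n_0\big)_W.
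$$
Let $\delta_1,\ldots,\delta_n$ be the standard basis of $\C^n$. The group $\Sym_{n-1}$ permutes the basis $\delta_1-\delta_n,\ldots,\delta_{n-1}-\delta_n$ of $\C^n_0$. A wedge product of $p\ge2$ of these vectors is sent to its negative by a transposition. So the coinvariants vanish for $p\ge2$, for either choice of $W$. If $W=\Sym_n$ they also vanish for $p=1$, because the transposition $(j\,n)$ sends $\delta_j-\delta_n$ to its negative.

In the situation of (i) we have shown that $\mathcal H_p=0$ for all $p\geq1$. In the situation of (ii) we have shown that $\mathcal H_p=0$ for $p\ge2$ and that $\mathcal H_0=H_0(\Gamma,M_1)$. The kernel of $M_1\to\mathcal H_0$ is then spanned by the tensors $f_{i_1}\otimes\cdots\otimes f_{i_n}$ whose indices are not all equal, and this span is the kernel of the multiplication map $E_\C^{\otimes n}\to E_\C$. By Lemma \ref{lem:chern} and the fullness of the corner (\ref{eq:corner}), both assertions hold after extension of scalars from $\Q$ to $\C$. Hence they hold as stated. \qed

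\subsection{Simplicity and traces}\label{subsec:traces}

The algebra $U^{\otimes n}$ is a tensor product of copies of $M_2(\C)$ indexed by $\Omega=\Z\times\{1,\ldots,n\}$. We regard it as an algebra of multipliers of $D$ that commute with $\tilde e$. The group $\Gamma$ acts on it by permuting $\Omega$. For each $g\ne1$ in $\Gamma$ there is an index $j$ such that $g$ moves every point of $\Z\times\{j\}$.

\begin{lemma}\label{lem:simple}
The C*-algebra $C$ is simple, separable and nuclear, and satisfies the UCT.
\end{lemma}

\begin{proof}
This combination of properties passes to full corners and to inductive limits of sequences, so it suffices to verify it for $D\rtimes\Gamma$. Separability and nuclearity are clear. We saw in the proof of Lemma \ref{lem:chern} that $D\rtimes H$ is an AF-algebra for finite $H$, so the UCT follows from Theorem \ref{thm:BC}(ii).

Let $g\ne1$, choose $j$ as above, and let $z_k$ be the matrix $\mathrm{diag}(1,-1)$ placed at $(k,j)\in\Omega$. Then $\|[z_k,a]\|\to0$ as $k\to\infty$, for every $a\in D$. If $g$ acted as conjugation by a unitary multiplier $w$, then
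$$
 \|(g(z_k)-z_k)\tilde e\|=\|[z_k,w^*\tilde e]\|\longrightarrow0.
$$
But the left hand side equals $2$ for all $k$. So $D\rtimes\Gamma$ is simple by Theorem \ref{thm:Kishimoto}.
\end{proof}

\begin{lemma}\label{lem:traces}
The map $T(C)\to T(A)$, $\tau\mapsto\tau\circ\iota$, is a bijection.
\end{lemma}

\begin{proof}
Since $T(C)$ is the inverse limit of the $T(C_n')$, it is enough to prove the same for $C_n'$. So let $W=\Sym_{n-1}$.

For $i\le r$, let $\hat\tau_i$ be the densely defined trace on $S$ obtained as the tensor product of $\tau_i$, the usual trace on $M_\infty$ and the tracial state of $U$. It induces $\chi_i$ on $K_0(S)=E$. By (\ref{eq:HH}), $\hat\tau_i\circ\beta=\lambda_i\hat\tau_i$ on $\cS$. Hence $\hat\tau_i^{\otimes n}$ is invariant under $\Z^n_0$, and thus under $\Gamma$. Composing it with the conditional expectation $D\rtimes\Gamma\to D$ and restricting to the corner (\ref{eq:corner}), we get a tracial state on $C_n'$ that extends $\tau_i$. Taking convex combinations proves surjectivity.

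Now let $\tau\in T(C_n')$ be arbitrary. We claim that $\tau$ vanishes on $x=\tilde eau_g\tilde e$ whenever $a\in\cD$ and $g\ne1$. Given $m\in\N$, we can choose a set $F\subset\Omega$ of $m$ points such that $F\cap gF=\emptyset$ and such that $a$ commutes with the copies of $M_2(\C)$ indexed by $gF$. Let $q$ run over the $2^m$ minimal diagonal projections in the tensor product of the copies indexed by $F$. Then $xq=g(q)x$, so
$$
 \tau(x)=\sum_q\tau(qxq)=\tau(Px),\qquad\text{where }P=\sum_qq\,g(q)\,\tilde e.
$$
Here $P$ is a projection of rank $2^m$ in a unital copy of $M_{4^m}(\C)$ in $C_n'$. Thus $|\tau(x)|\le\|x\|\tau(P)=2^{-m}\|x\|$, and the claim follows.

So $\tau$ is determined by its restriction to the AF-algebra $\tilde eD\tilde e$, and hence by the homomorphism $E^{\otimes n}\to\R$ that this restriction induces. By Proposition \ref{prop:K}(ii), that homomorphism factors through the multiplication map $E^{\otimes n}\to E$. It is therefore determined by its values on the elements $y\otimes1\otimes\cdots\otimes1$, that is, by $\tau\circ\iota$. This proves injectivity.
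\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:AF}}\label{subsec:conclusion}

Put $\tilde C=C\otimes\cQ^{\otimes\N}$. The subalgebras $C_Y\otimes\cQ^{\otimes Y}$ form a symmetric net in $\tilde C$. Since $\cQ^{\otimes\N}\cong\cQ$, we have $K_*(\tilde C)=K_*(C)\otimes\Q$ and $T(\tilde C)=T(C)$.

The algebra $C$ is the inductive limit of the $C_n$ with $n$ prime, so $K_1(\tilde C)=0$ by Proposition \ref{prop:K}(i). It is also the inductive limit of the $C_n'$. By Proposition \ref{prop:K}(ii), $\iota$ induces an isomorphism $K_0(A)\to K_0(C_n')\otimes\Q$ for every $n\geq 2$, and hence an isomorphism $K_0(A)\to K_0(\tilde C)$. By Lemma \ref{lem:traces} it induces a bijection on tracial states. Finally, $A\cong A\otimes\cQ$ by \cite{El1}, because $K_0(A)$ is divisible. In view of Lemma \ref{lem:simple}, Theorem \ref{thm:class} now gives $A\cong\tilde C$. Thus there is a symmetric net in $A$. \qed

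\subsection{Examples}

Let $V\subset\R$ be a finite-dimensional $\Q$-subspace that contains $1$, and let $A_V$ be the simple unital AF-algebra whose ordered $K_0$-group is $V$, with order unit $1$. It has a unique tracial state, and $\rho$ is the inclusion map. Theorem \ref{thm:AF} therefore gives the following.

\begin{corollary}\label{cor:fields}
The algebra $A_V$ has an asymptotically abelian automorphism if and only if $V$ is a number field.
\end{corollary}

\begin{example}
There is no such automorphism for $V=\Q+\Q\sqrt[3]{2}$, but there is one for $V=\Q(\sqrt[3]2)$. The latter algebra cannot be obtained by tensoring $\cQ$ with one of the AF-algebras mentioned in the introduction. For a chain built from a unitary fusion category, the traces of projections lie in a cyclotomic field, because the dimensions of objects do \cite{ENO}. For a mixing shift of finite type with Perron eigenvalue $\lambda$, they lie in $\Q(\lambda)$, and the rank of $K_0$ is the square of the number of non-zero eigenvalues (see \cite{KP}), so it is never $3$.
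\end{example}

\section{Irrational rotation algebras}\label{sec:rotation}

Let $\theta\in\R\setminus\Q$. We realize $A_\theta$ as the universal C*-algebra generated by unitaries $w_x$, $x\in\Z^2$, subject to
$$
 w_xw_y=e^{\pi i\theta\det(x,y)}w_{x+y}.
$$
A matrix $M\in\mathrm{SL}_2(\Z)$ defines an automorphism $\alpha_M$ by $\alpha_M(w_x)=w_{Mx}$. The algebra $A_\theta$ has a unique tracial state. By the work of Pimsner--Voiculescu \cite{PV} and Rieffel \cite{Ri}, this trace maps $K_0(A_\theta)$ isomorphically onto $\Z+\Z\theta$.

\begin{theorem}\label{thm:rotation}
For irrational $\theta$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $A_\theta$ has an asymptotically abelian automorphism.
\item[(ii)] $\theta$ is an algebraic integer of degree two.
\item[(iii)] $\alpha_M$ is asymptotically abelian for some $M\in\mathrm{SL}_2(\Z)$.
\end{itemize}
\end{theorem}

The new part is that (i) implies (ii). That (ii) implies (iii) is in essence the computation of Narnhofer \cite{Na} (see also \cite{Ne}), of which we give a short version.

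\begin{proof}
If (i) holds, then $\Z+\Z\theta$ is a ring by Theorem \ref{thm:obstruction}(i). So $\theta^2\in\Z+\Z\theta$, which is (ii).

Assume (ii). Identify $\Z^2$ with the ring $R=\Z+\Z\theta$, and write $x\mapsto x'$ for the Galois conjugation of $\Q(\theta)$. Then $\det(x,y)=(x'y-xy')/(\theta-\theta')$, and consequently
\begin{equation}\label{eq:det}
 \theta\det(x,y)=\det(\theta x,y)+x'y\in\Z+x'y
\end{equation}
for $x,y\in R$. By Dirichlet's unit theorem, $R$ contains a unit $\varepsilon>1$ with $\varepsilon\varepsilon'=1$. Multiplication by $\varepsilon$ is given by a matrix $M\in\mathrm{SL}_2(\Z)$. By (\ref{eq:det}),
$$
 \|[\alpha_M^n(w_x),w_y]\|=\big|e^{2\pi i\theta\det(\varepsilon^nx,y)}-1\big|=\big|e^{2\pi i\varepsilon^{-n}x'y}-1\big|\longrightarrow0
$$
as $n\to\infty$. Since the $w_x$ span a dense subspace, (iii) follows. Finally, (iii) trivially implies (i).
\end{proof}

\begin{remark}
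The property is not invariant under Morita equivalence. For example, $A_{\sqrt2}$ and $A_{1/\sqrt2}$ are Morita equivalent \cite{Ri}, and only the first of them has an asymptotically abelian automorphism. Theorem \ref{thm:obstruction}(i) also shows that $M_k(A_\theta)$ never has one if $k\ge2$, since $k^{-1}(\Z+\Z\theta)$ does not contain $k^{-2}$.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

We have decided the existence of asymptotically abelian automorphisms for all irrational rotation algebras, and for all simple unital AF-algebras whose $K_0$-group is divisible and of finite rank. For arbitrary simple C*-algebras, and even for arbitrary simple AF-algebras, the problem is not solved here.

The first case that we leave open is that of a finitely generated $K_0$-group. If $A$ is a simple unital AF-algebra with $K_0(A)$ of finite rank, then Theorem \ref{thm:AF} applies to $A\otimes\cQ$, so the necessary condition in Theorem \ref{thm:obstruction}(ii) becomes sufficient after tensoring with $\cQ$. It is not sufficient for $A$ itself. By Theorem \ref{thm:obstruction}(i), the AF-algebra with ordered $K_0$-group $\Z+\Z/\sqrt2\subset\R$ and order unit $1$ is a counterexample. We do not know whether every order in a real number field is the ordered $K_0$-group, with order unit $1$, of an AF-algebra with an asymptotically abelian automorphism. Our construction does not decide this, because the computation in section \ref{sec:AF} discards the torsion that the symmetric groups can produce.

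Two other directions are to allow $K_1\ne0$ and to allow $K_0$ to have infinite rank. In the first, it would be of particular interest to turn the necessary condition in Example \ref{ex:tori} into a complete list of the simple noncommutative tori that admit asymptotically abelian dynamics.

\end{document}
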